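\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[text={16cm,24cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mL}{m_{\mathrm{L}}}
\newcommand{\mR}{m_{\mathrm{R}}}

\title[Absence of draws in percolation games on $\Z^{2}$]{Absence of draws in percolation games on the square lattice, and ergodicity of anti-monotone probabilistic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each vertex of the oriented square lattice is a trap with probability $p$ and a target with probability $q$, and each edge is a trap with probability $r$, all independently. Two players move a token in turn. A player loses by meeting a trap and wins by reaching a target. Bhasin, Karmakar, Podder and Roy ruled out draws in certain regions of the parameter space. We prove that the probability of draw is $0$ for \emph{every} $(p,q,r)\neq(0,0,0)$. In particular, the game played on an oriented bond percolation cluster has no draws, however small the positive density of deleted edges. We also prove that the site percolation game with $k$ consecutive moves has no draws for any $k\geqslant2$, which was open for $k\geqslant4$. Finally, we show that an anti-monotone elementary probabilistic cellular automaton is ergodic unless it deterministically exchanges the two constant configurations. All these results follow from one theorem, which says that a random planar circuit of maximum and minimum gates forgets its input when constant gates of both signs occur regularly. The proof combines a local modification with a second moment bound, and uses no weight function.
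\end{abstract}

\subjclass[2020]{91A46, 60K35, 82B43, 37B15, 68Q80}
\keywords{percolation games; probability of draw; probabilistic cellular automata; ergodicity; monotone circuits}

\maketitle

\section{Introduction}\label{sec:intro}
In \emph{oriented bond percolation} on $\Z^{2}$, which goes back to \cite{BH}, the edges point north or east and each is deleted independently with probability $r$. An infinite directed path leaves the origin with positive probability when $r$ is below a critical value in $(0,1)$, and almost surely does not when $r$ is above it (see \cite{Durrett}). Suppose now that two players steer a token along the remaining edges in turn, and that a player who cannot move loses. The game is a \emph{draw} if neither player can force a win. A draw needs an infinite path, but it also needs both players to be unable to leave that path at a profit. Does this adversarial model have a non-trivial critical value too?

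Bhasin, Karmakar, Podder and Roy \cite{BKPR} proved that there are no draws for $r>0.157175$. They also placed the game in a three-parameter family of \emph{generalized percolation games}, where vertices are traps with probability $p$ and targets with probability $q$, and edges are traps with probability $r$. The case $r=0$ had been solved by Holroyd, Marcovici and Martin \cite{HMM}. The main theorem of \cite{BKPR} excludes draws when $p$, $q$ and $r$ are small and satisfy several polynomial inequalities, one of which demands, to first order, that $2r\leqslant p+q$. For the \emph{bond percolation game}, where only the edges are labeled, as traps with probability $r$ and as targets with probability $s$, they treat two further regimes: $r=s\geqslant0.10883$, and a region near the origin in which $r$ is at most of order $s^{2}$.

We remove all of these restrictions. \emph{The probability of draw is $0$ at every parameter value other than the origin.} The answer to the question above is therefore negative: the critical value of the game is $0$.

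The same argument handles site percolation games with more than two moves. If the token may go from $(i,n)$ to any of $(i,n+1),\ldots,(i+k-1,n+1)$, the absence of draws was known for $k=2$ \cite{HMM} and $k=3$ \cite{BKPR3}, and is listed as open for $k\geqslant4$ in \cite{CMP}. We prove it for all $k$.

\subsection{The probabilistic cellular automata in this paper}
The outcomes of the game along one diagonal of $\Z^{2}$ arise from those along the next by one step of a \emph{probabilistic cellular automaton} (PCA). This PCA reverses the order on configurations, because a position is good for a player when it offers a move to a position that is bad for the opponent. We determine exactly which order-reversing PCAs with two states and two neighbours are ergodic. They include the PCAs of \cite{BKPR}.

\subsection{Why one theorem about circuits covers all these games}
Seen from the side of one fixed player, the game takes a maximum on her turns and a minimum on her opponent's turns, and it returns a constant wherever play ends. It is thus a random monotone circuit, and a draw means that the output is sensitive to inputs placed arbitrarily far away. The wires of this circuit do not cross. Our proof uses this planarity, the independence and translation invariance of the gates, and the presence of constant gates. The actual values of the parameters play no role.

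\subsection{Organization of the paper}
The games and the results about them are in \S\ref{sec:games}, and the PCAs and the results about them are in \S\ref{sec:pca}. Earlier work is reviewed in \S\ref{sec:literature}, and the game rules are derived in \S\ref{sec:rules}. In \S\ref{sec:reduction} we state the result on circuits, Theorem~\ref{thm:circuit}, and deduce the other theorems from it. Its proof occupies \S\ref{sec:proof}.

\section{Formal description of the games and the main results}\label{sec:games}
Each $z\in\Z^{2}$ has two outgoing edges, leading to $z+(0,1)$ and $z+(1,0)$. Every vertex and every edge bears one of the labels \emph{trap}, \emph{target} and \emph{open}, and both players see all the labels. Suppose that the token is at $z$ and a player is about to move. If $z$ is a trap she wins, and if $z$ is a target she loses, since it is her opponent who is deemed to have entered $z$. If $z$ is open, she chooses an outgoing edge. She wins if this edge is a target and loses if it is a trap. If it is open, the token moves along it and the turn passes to her opponent. The vertex $z$ is a \emph{draw} if neither player has a winning strategy in the game started at $z$.

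In the \emph{generalized percolation game} the labels are independent. A vertex is a trap, a target or open with probabilities $p$, $q$ and $1-p-q$, and an edge is a trap or open with probabilities $r$ and $1-r$. Let
\[
\Theta=\{(p,q,r)\in[0,1]^{3}:\ p+q\leqslant1,\ p+q+r>0\}.
\]

\begin{theorem}\label{thm:three}
For every $(p,q,r)\in\Theta$, almost surely no vertex is a draw in the generalized percolation game.
\end{theorem}

Neither the independence of the three labels at a vertex nor the symmetry between the two directions is needed. The \emph{pattern} at $z$ is the triple formed by the labels of $z$ and of its outgoing edges. Call $z$ a \emph{winning end} if it is a trap, or if it is open and some outgoing edge is a target. Call $z$ a \emph{losing end} if it is a target, or if it is open and both outgoing edges are traps.

\begin{theorem}\label{thm:patterns}
Let the patterns at the vertices of $\Z^{2}$ be independent, with an arbitrary common law. If a vertex is an end (winning or losing) with positive probability, then almost surely no vertex is a draw. Otherwise, almost surely every vertex is a draw.
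\end{theorem}

In the \emph{bond percolation game} all vertices are open, and the edges are independently traps, targets or open with probabilities $r$, $s$ and $1-r-s$. A vertex is then an end with probability $2s-s^{2}+r^{2}$, which gives the following.

\begin{corollary}
The bond percolation game has almost surely no draws whenever $0<r+s\leqslant1$.
\end{corollary}

Lastly, let $k\geqslant2$. In the \emph{$k$-move site percolation game}, the edges leaving $(i,n)\in\Z^{2}$ lead to $(i+j,n+1)$ for $0\leqslant j<k$, and they are all open. The vertices are independently traps, targets or open with probabilities $p$, $q$ and $1-p-q$, and the rules are as above.

\begin{theorem}\label{thm:k}
For every $k\geqslant2$ and all $p,q\geqslant0$ with $0<p+q\leqslant1$, almost surely no vertex is a draw in the $k$-move site percolation game.
\end{theorem}

\section{Formal description of the probabilistic cellular automata}\label{sec:pca}
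\subsection{PCAs in general}
Our PCAs are Markov chains on $\mathcal{A}^{\Z}$, where $\mathcal{A}$ is a finite alphabet. Given the current configuration $\eta$, the cells are updated independently, and the law of the new state of cell $i$ is a fixed function of $(\eta(i),\ldots,\eta(i+k-1))$. A PCA is \emph{ergodic} if it has a stationary law to which it converges weakly from every initial law.

A PCA is \emph{elementary} if $\mathcal{A}=\{0,1\}$ and $k=2$. It is then specified by the probabilities $\theta_{ab}$ that a cell takes the state $1$ when it reads $(a,b)$. We call it \emph{anti-monotone} if
\[
\theta_{00}\geqslant\max\{\theta_{01},\theta_{10}\}\quad\text{and}\quad\min\{\theta_{01},\theta_{10}\}\geqslant\theta_{11}.
\]

\subsection{The PCAs attached to the games}\label{subsec:specific}
To a pattern we attach a map $f:[0,1]^{2}\to[0,1]$. We put $f\equiv0$ for a winning end and $f\equiv1$ for a losing end. For any other pattern we put
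\begin{equation}\label{eq:f}
f(a_{0},a_{1})=1-\max\{a_{j}:\text{edge $j$ is open}\},
\end{equation}
where edge $0$ points north and edge $1$ points east. Let every cell $i$, at every step, draw an independent pattern and apply its map to $(\eta(i),\eta(i+1))$. For the generalized percolation game this defines the elementary PCA $G_{p,q,r}$ of \cite{BKPR}, with
\[
\theta_{00}=1-p,\qquad\theta_{01}=\theta_{10}=q+(1-p-q)r,\qquad\theta_{11}=q+(1-p-q)r^{2}.
\]
For the bond percolation game it defines $E_{r,s}$, with $\theta_{00}=(1-s)^{2}$, $\theta_{01}=\theta_{10}=r(1-s)$ and $\theta_{11}=r^{2}$. Both are anti-monotone.

For the $k$-move game we use $f\equiv0$ at a trap, $f\equiv1$ at a target, and $f=1-\max\{a_{0},\ldots,a_{k-1}\}$ at an open vertex. This defines the \emph{hard-core PCA} $H_{k,p,q}$.

In each case the same random maps also act on the alphabet $\{0,\frac12,1\}$. The resulting PCA is the \emph{envelope} of the original one (see \cite{BMM,HMM}). The states $0,\frac12,1$ are written $W,D,L$ in \cite{BKPR}.

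\begin{theorem}\label{thm:pca}
\begin{enumerate}[(a)]
\item An anti-monotone elementary PCA is ergodic if and only if $(\theta_{00},\theta_{11})\neq(1,0)$.
\item The following PCAs and their envelopes are ergodic: $G_{p,q,r}$ for all $(p,q,r)\in\Theta$; $E_{r,s}$ for $0<r+s\leqslant1$; and $H_{k,p,q}$ for all $k\geqslant2$ and $0<p+q\leqslant1$.
\end{enumerate}
\end{theorem}

\subsection{What this contributes to the ergodicity of elementary PCAs}
Whether every elementary PCA with all $\theta_{ab}\in(0,1)$ is ergodic is a long-standing question (see \cite[Chapter 7]{Toom} and \cite{Casse}). When $\theta_{01}=\theta_{10}$, the classical criteria fail near $(\theta_{00},\theta_{01},\theta_{11})=(1,0,0)$ and $(1,1,0)$. Theorem~\ref{thm:pca} settles every anti-monotone rule, near these points or not. It requires neither $\theta_{01}=\theta_{10}$ nor positive rates. It says nothing about rules that are not anti-monotone, so the general question remains open.

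\section{A brief review of the literature}\label{sec:literature}
\subsection{Weight functions and random walks}
Weight functions were brought to percolation games in \cite{HMM}, and they are the method of \cite{BKPR3,BKPR}. Bresler, Guo and Polyanskiy \cite{BGP} used linear programming to find one for the NAND automaton whose inputs are flipped with a sufficiently small probability $\delta>0$. After exchanging the two symbols, that automaton is $E_{\delta,\delta}$, so Theorem~\ref{thm:pca} extends their ergodicity result to all $\delta\in(0,\frac12]$. Casse \cite{Casse} introduced a second method, in which the ends of a region that has forgotten the initial condition are compared with random walks. Casse, Marcovici and Poutrel \cite{CMP} used it to give new proofs for $H_{2,p,q}$ and $H_{3,p,q}$. Both methods rest on an explicit computation for each model.

\subsection{Attractive systems in one dimension}
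The closest relatives of our argument concern attractive nearest-neighbour spin systems on $\Z$ in continuous time. Liggett \cite{Liggett} showed that, under a mild positivity condition, these have at most two extremal invariant laws. Gray \cite{Gray82} proved that the invariant law is unique when the rates are strictly positive and periodic, and he later studied monotone nearest-neighbour automata in discrete time, notably the noisy majority vote \cite{Gray87}. We owe to these works the ideas of following the interfaces created by step initial conditions, of showing that interfaces become sparse, and of changing the noise locally near an interface. Theorem~\ref{thm:circuit} can be viewed as a counterpart of Gray's theorem for planar circuits.

Our PCAs lie outside the setting of those papers. They are not monotone, their squares do not update the cells independently, some transition probabilities may vanish, and $k$ is arbitrary. The proof below is self-contained.

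\section{Game rules: the recurrence relations}\label{sec:rules}
For the games on the square lattice, give the vertex $z=(z_{1},z_{2})$ the coordinates $(n,i)=(z_{1}+z_{2},z_{1})$, and set $k=2$. For the $k$-move game, write the vertex $(i,n)$ as $(n,i)$. In both cases the edges leaving $(n,i)$ lead to $(n+1,i),\ldots,(n+1,i+k-1)$. We call $n$ the \emph{row}.

Let $\sigma(n,i)$ be $0$, $1$ or $\frac12$ according as the game started at $(n,i)$ is won by the first player, won by the second player, or drawn. At a winning or losing end (a trap or a target, in the $k$-move game), $\sigma$ is $0$ or $1$ respectively. At any other vertex, the first player can force a win exactly when some open edge leads to a vertex with $\sigma=1$. The second player can force a win exactly when all open edges lead to vertices with $\sigma=0$. Hence
\begin{equation}\label{eq:recursion}
\sigma(n,i)=f_{n,i}\big(\sigma(n+1,i),\ldots,\sigma(n+1,i+k-1)\big),
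\end{equation}
where the $f_{n,i}$ are the independent, identically distributed maps described in \S\ref{subsec:specific}. Read in the direction of decreasing $n$, this is the evolution of the envelope PCA.

\section{Proofs of Theorems~\ref{thm:three}--\ref{thm:pca}, assuming Theorem~\ref{thm:circuit}}\label{sec:reduction}
A \emph{gate} is one of the six maps from $[-\infty,\infty]^{2}$ to $[-\infty,\infty]$ that send $(a,b)$ to
\[
+\infty,\qquad-\infty,\qquad a,\qquad b,\qquad\max\{a,b\},\qquad\min\{a,b\}.
\]
A \emph{site} is a pair $(n,i)$ with \emph{level} $n\geqslant0$ and \emph{position} $i\in\Z$. Its \emph{left child} is $(n+1,i)$ and its \emph{right child} is $(n+1,i+1)$. A \emph{random circuit} is a family of independent gates $g_{n,i}$, one at each site, whose laws depend only on $n$. Given inputs $v(T,i)$, $i\in\Z$, on a level $T$, the circuit computes
\begin{equation}\label{eq:circuit}
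v(n,i)=g_{n,i}\big(v(n+1,i),v(n+1,i+1)\big),\qquad0\leqslant n<T.
\end{equation}
Let $U_{T}$ be the event that the output $v(0,0)$ is not the same for all choices of the inputs on level $T$, and let $u_{T}=\Prob(U_{T})$. The events $U_{T}$ decrease with $T$. By monotonicity, $U_{T}$ occurs exactly when the constant inputs $+\infty$ and $-\infty$ give different outputs.

Fix $\varepsilon>0$. Call level $n$ \emph{positive} if $\Prob(g_{n,0}\equiv+\infty)\geqslant\varepsilon$, and \emph{negative} if $\Prob(g_{n,0}\equiv-\infty)\geqslant\varepsilon$. A level may be both, or neither.

\begin{theorem}\label{thm:circuit}
Suppose that, for some $\varepsilon>0$ and some integer $\ell\geqslant1$, any $\ell$ consecutive levels include a positive level and a negative level. Then $u_{T}\to0$ as $T\to\infty$.
\end{theorem}

We apply this through the next lemma.

\begin{lemma}\label{lem:forget}
Let the maps $f_{n,i}:[0,1]^{k}\to[0,1]$ be independent and identically distributed, and constant with positive probability. Suppose that one of the following holds:
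\begin{enumerate}[(I)]
\item $k=2$, and each map is one of $0$, $1$, $1-a_{0}$, $1-a_{1}$, $1-\max\{a_{0},a_{1}\}$, $1-\min\{a_{0},a_{1}\}$;
\item $k\geqslant2$, and each map is one of $0$, $1$, $1-\max\{a_{0},\ldots,a_{k-1}\}$.
\end{enumerate}
Let $\delta_{T}$ be the probability that the value $\sigma(0,0)$ computed from \eqref{eq:recursion} is not the same for all choices of $\sigma(T,\cdot)\in[0,1]^{\Z}$. Then $\delta_{T}\to0$.
\end{lemma}
\begin{proof}
Put $v=1-\sigma$ on even rows and $v=\sigma$ on odd rows. In terms of $v$, a non-constant map $1-h$ becomes $h$ on even rows, and it becomes $h$ with $\max$ and $\min$ exchanged on odd rows. The constant map $c$ becomes $1-c$ on even rows and stays $c$ on odd rows. Identify $[0,1]$ with $[-\infty,\infty]$ by an increasing bijection, and choose $\varepsilon>0$ such that one of the two constant maps has probability at least $\varepsilon$. In case (I) we now have a random circuit satisfying the hypothesis of Theorem~\ref{thm:circuit} with $\ell=2$, and $\delta_{T}=u_{T}$.

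In case (II), note that the maximum of $k$ consecutive entries is obtained by taking maxima of adjacent entries $k-1$ times, and likewise for the minimum. So we place row $n$ on level $n(k-1)$. On the $k-1$ levels $n(k-1),\ldots,(n+1)(k-1)-1$ we use the gate $\max$ if $n$ is even and $\min$ if $n$ is odd. The only exception is that the site $(n(k-1),i)$ receives the appropriate constant gate when $f_{n,i}$ is constant. This random circuit satisfies the hypothesis with $\ell=2(k-1)$, and $\delta_{T}=u_{T(k-1)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three}, \ref{thm:patterns} and \ref{thm:k}]
Suppose that ends have positive probability in Theorem~\ref{thm:patterns}, or that $p+q>0$ in Theorem~\ref{thm:k}. Then Lemma~\ref{lem:forget} applies. The outcomes of the game solve \eqref{eq:recursion}. If $\sigma(0,0)$ does not depend on row $T$, it equals the value computed from $\sigma(T,\cdot)\equiv0$, which lies in $\{0,1\}$. So the origin is a draw with probability at most $\delta_{T}$ for every $T$, that is, with probability $0$. By translation invariance the same holds for each of the countably many vertices.

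If ends have probability $0$, then almost surely every vertex is open, has an open outgoing edge, and has no outgoing target edge. Each player can then avoid losing forever, so every vertex is a draw.

In the generalized percolation game a vertex is an end with probability $p+q+(1-p-q)r^{2}$. This is positive on $\Theta$, so Theorem~\ref{thm:three} follows from Theorem~\ref{thm:patterns}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
An anti-monotone elementary PCA can be driven by independent copies of the map $(a,b)\mapsto\mathbf{1}\{\xi<\theta_{ab}\}$, where $\xi$ is uniform on $[0,1]$. This is a non-increasing Boolean function, so it is the restriction to $\{0,1\}^{2}$ of one of the six maps in (I). It is constant with probability $\theta_{11}+1-\theta_{00}$, which is positive unless $(\theta_{00},\theta_{11})=(1,0)$. The PCAs in (b) and their envelopes are driven by maps as in Lemma~\ref{lem:forget} by definition.

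In all these cases, the configuration after $T$ steps from $\eta$ has the law of $\sigma(0,\cdot)$ computed from $\sigma(T,\cdot)=\eta$. Using the same maps for two initial configurations, we see that the two laws at time $T$ on a finite set $A$ of cells are within $|A|\delta_{T}$ in total variation. A stationary law exists by compactness, and ergodicity follows.

If $(\theta_{00},\theta_{11})=(1,0)$, the two constant configurations alternate, so the PCA is not ergodic.
\end{proof}

\section{The proof of Theorem~\ref{thm:circuit} by local modification}\label{sec:proof}
\subsection{The principal ideas}
We feed the input $i$ into position $i$ of level $T$. The output is then finite exactly on $U_{T}$, and planarity keeps the finite values in increasing order on each level. If the output is a finite number $x$, we follow a particular path of sites with value $x$ until it first passes close to a different finite value. Distinct values become sparse, so this is unlikely to happen within the first $N$ levels. At the place where it does happen, turning a bounded number of gates into constants makes the output infinite. The modified circuit lies in $U_{N}\setminus U_{T}$, an event of small probability when $N$ is large.

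The difficulty is that many circuits may have the same modification. We show that a \emph{pair} of circuits with the same modification can be encoded by a single circuit, unless the two were modified at nearly the same place. The Cauchy--Schwarz inequality then completes the argument.

\subsection{Values, the path, and contacts}\label{subsec:values}
Throughout, $T$ is such that level $T-1$ is positive or negative. There are arbitrarily large such $T$. Let $\kappa(n,i)\in\Z\cup\{\pm\infty\}$, the \emph{value} of $(n,i)$, be the solution of \eqref{eq:circuit} with $\kappa(T,i)=i$. To \emph{raise} a set of sites is to replace their gates by the constant gate $+\infty$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item A site with a finite value on a level $n<T$ has a child with the same value. On each level, the finite values are non-decreasing from left to right.
\item $U_{T}$ is the event that $\kappa(0,0)$ is finite.
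\item Let $x\in\Z$. For a site $z$ on a level $n<T$, whether $\kappa(z)\geqslant x$ is determined by the gate at $z$ and by which children of $z$ have value at least $x$.
\item Let $x\in\Z$, and let $\kappa'$ denote the values after raising a set of sites on which $\kappa\geqslant x$. Then $\kappa'\geqslant\kappa$ and $\min\{\kappa',x\}=\min\{\kappa,x\}$ at every site.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-constant gate returns one of its arguments, which is the first claim in (a). If $i<j$, no child of $(n,i)$ lies to the right of a child of $(n,j)$. The second claim follows by downward induction on $n$.

A non-decreasing map of $[-\infty,\infty]$ to itself that fixes $\pm\infty$ commutes with every gate. Apply this to the map sending all finite numbers to $+\infty$, and to the map sending them all to $-\infty$. We find that the two constant inputs give different outputs exactly when $\kappa(0,0)$ is finite, which is (b).

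Part (c) is clear for each of the six gates. In the same way, $\min\{\kappa(z),x\}$ is determined by the gate at $z$ and the corresponding quantities at the children. At a raised site, $\min\{\kappa',x\}=\min\{\kappa,x\}=x$. So (d) follows by downward induction.
\end{proof}

Suppose that $U_{T}$ occurs, and write $x=\kappa(0,0)$. We define a path $(n,\gamma_{n})$, $0\leqslant n\leqslant T$, of sites with value $x$. It starts at $(0,0)$ and moves from a site to one of its children as follows.
\begin{itemize}
\item If the gate is $(a,b)\mapsto a$, move left. If it is $(a,b)\mapsto b$, move right.
\item If the gate is $\max$, move to the left child if that child has value $x$, and otherwise to the right child.
\item If the gate is $\min$, move to the right child if that child has value $x$, and otherwise to the left child.
\end{itemize}
Thus $\gamma_{n+1}-\gamma_{n}\in\{0,1\}$ and $0\leqslant\gamma_{n}\leqslant n$.

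A level $n\in\{1,\ldots,T\}$ is a \emph{left contact} if level $n-1$ is positive and some position in $[\gamma_{n}-\ell,\gamma_{n}-1]$ on level $n$ has a finite value smaller than $x$. It is a \emph{right contact} if level $n-1$ is negative and some position in $[\gamma_{n}+1,\gamma_{n}+\ell]$ on level $n$ has a finite value larger than $x$. Let $\mL$ and $\mR$ be the least left contact and the least right contact, with the convention $\min\emptyset=\infty$. By our choice of $T$, level $T$ is a contact, so $\min\{\mL,\mR\}\leqslant T$.

\subsection{The two estimates and the conclusion}
In both statements, $1\leqslant N<T$.

\begin{proposition}\label{prop:early}
For every integer $K\geqslant1$,
\[
\Prob\big(U_{T}\cap\{\min\{\mL,\mR\}\leqslant N\}\big)\leqslant N(N+2\ell+1)\Big(\frac1K+(1-\varepsilon^{K+1})^{\lfloor(T-N)/\ell\rfloor}\Big).
\]
\end{proposition}

\begin{proposition}\label{prop:late}
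We have
\[
\Prob\big(U_{T}\cap\{\min\{\mL,\mR\}>N\}\big)\leqslant2\sqrt{(2+\varepsilon^{-6\ell})(u_{N}-u_{T})}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Let $u_{\infty}$ be the limit of the non-increasing sequence $(u_{T})$. Add the two estimates, let $T\to\infty$ through the admissible values, and then let $K\to\infty$. This gives
\[
u_{\infty}\leqslant2\sqrt{(2+\varepsilon^{-6\ell})(u_{N}-u_{\infty})}
\]
for every $N$. Letting $N\to\infty$ shows that $u_{\infty}=0$.
\end{proof}

\subsection{Early contacts are unlikely: proof of Proposition~\ref{prop:early}}
Fix a level $n\leqslant T$. For $x\in\Z$, let $I_{x}$ be the smallest interval of positions containing all the sites of value $x$ on level $n$. It is finite, and possibly empty. By Lemma~\ref{lem:basic}(a), these intervals are pairwise disjoint. Put $d_{n}=\Prob(I_{0}\neq\emptyset)$.

Shifting all gates one position to the right preserves their joint law and replaces $I_{x}$ by $I_{x-1}+1$. Hence $I_{x}$ has the law of $I_{0}+x$. It follows that
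\begin{equation}\label{eq:transport1}
\mathbf{E}|I_{0}|=\sum_{j\in\Z}\Prob(j\in I_{0})=\sum_{j\in\Z}\Prob(0\in I_{-j})\leqslant1,
\end{equation}
and that, for each position $j$,
\begin{equation}\label{eq:transport2}
\Prob(j=\min I_{x}\text{ for some }x)=\sum_{x\in\Z}\Prob(\min I_{0}=j-x)=d_{n}.
\end{equation}

Let $n\geqslant1$. The value $0$ can occur on level $n-1$ only at a site with a child in $I_{0}$, so $d_{n-1}\leqslant d_{n}$. Suppose further that level $n-1$ is positive or negative. By \eqref{eq:transport1}, the event $1\leqslant|I_{0}|\leqslant K$ has probability at least $d_{n}-1/K$. On this event, at most $K+1$ sites have a child in $I_{0}$. Their gates are independent of the values on level $n$, and they are all constant with conditional probability at least $\varepsilon^{K+1}$. In that case the value $0$ is absent from level $n-1$. Therefore
\[
d_{n-1}-\frac1K\leqslant(1-\varepsilon^{K+1})\Big(d_{n}-\frac1K\Big).
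\]
At least $\lfloor(T-n)/\ell\rfloor$ of the levels $n,\ldots,T-1$ are positive, so iteration gives
\begin{equation}\label{eq:thin}
d_{n}\leqslant\frac1K+(1-\varepsilon^{K+1})^{\lfloor(T-n)/\ell\rfloor}.
\end{equation}

If level $n$ is a contact, two positions in $[-\ell,n+\ell]$ on that level have different finite values. The interval belonging to the larger value then has its left end in $[-\ell,n+\ell]$. By \eqref{eq:transport2}, this has probability at most $(n+2\ell+1)d_{n}$. Summing over $1\leqslant n\leqslant N$ and using \eqref{eq:thin} proves the proposition. \qed

\subsection{Late contacts are unlikely: proof of Proposition~\ref{prop:late}}
Let $\mathcal{E}=U_{T}\cap\{N<\mL\leqslant\mR\}$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Prob(\mathcal{E})^{2}\leqslant(2+\varepsilon^{-6\ell})(u_{N}-u_{T}).
\end{equation}
Indeed, consider the mirror circuit $g^{*}_{n,i}(a,b)=-g_{n,n-i}(-b,-a)$. Its positive levels are the negative levels of the original circuit, and vice versa. Its values are $\kappa^{*}(n,i)=T-\kappa(n,n-i)$, and its path is $\gamma^{*}_{n}=n-\gamma_{n}$. It has the same events $U_{N}$ and $U_{T}$, and left and right contacts are exchanged. So \eqref{eq:goal}, applied to the mirror circuit, gives the same bound for $U_{T}\cap\{N<\mR\leqslant\mL\}$.

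From now on we consider only the sites in
\[
\Lambda=\{(n,i):0\leqslant n\leqslant T,\ -2\ell\leqslant i\leqslant n+2\ell\}.
\]
This finite set contains the children of each of its sites on levels $n<T$, and the gates at those sites determine $U_{N}$, $U_{T}$, $\gamma$, $\mL$ and $\mR$. A \emph{configuration} $\omega$ is an assignment of gates to those sites that has positive probability. We write $\Prob(\omega)$ for this probability.

\subsubsection{The modification}
Let $\omega\in U_{T}$ have $\mL<\infty$. Write $x=\kappa(0,0)$ and $m=\mL$, and let $y$ be the largest position on level $m$ with a finite value smaller than $x$. Then
\begin{equation}\label{eq:y}
\gamma_{m}-\ell\leqslant y<\gamma_{m}.
\end{equation}
Define
\[
B=B(\omega)=\{(m-1,i):\ y\leqslant i<y+2\ell,\ \kappa(m-1,i)\geqslant x\},
\]
and let $\Phi(\omega)$ be obtained from $\omega$ by raising $B$. Since level $m-1$ is positive, $\Phi(\omega)$ is again a configuration. We write $\kappa'$ for its values. Note that $\kappa'=\kappa$ on the levels $n\geqslant m$, and also on level $m-1$ outside $B$.

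A site on level $m-1$ with a finite value at least $x$ has a child with that value. This child lies strictly to the right of $y$, so the site itself has position at least $y$. Consequently,
\begin{equation}\label{eq:window}
\text{if } x\leqslant\kappa(m-1,i)<\infty\text{ and }i<y+2\ell,\text{ then }(m-1,i)\in B.
\end{equation}

Given a configuration and an integer $x$, we say that a level $n\geqslant1$ is \emph{$x$-tight} if level $n-1$ is positive and there are positions $i<j\leqslant i+\ell$ on level $n$ such that $(n,i)$ has a finite value smaller than $x$ and $(n,j)$ has a finite value at least $x$.

\begin{lemma}\label{lem:surgery}
Let $\omega\in\mathcal{E}$.
\begin{enumerate}[(a)]
\item If $n<m$, $i\leqslant\gamma_{n}$ and $\kappa(n,i)=x$, then $\kappa'(n,i)=+\infty$.
\item $\Phi(\omega)\in U_{N}\setminus U_{T}$.
\item The least $x$-tight level of $\Phi(\omega)$ is $m$. In particular, $\Phi(\omega)$ and $x$ determine $m$ and $y$.
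\end{enumerate}
\end{lemma}
\begin{proof}
(a) Inspection of the six gates gives the following fact about a site $z\notin B$:
\begin{equation}\label{eq:up}
\begin{gathered}
\text{if $\kappa(z)\geqslant x$, and $\kappa'=+\infty$ at every child of $z$ with $\kappa\geqslant x$,}\\
\text{then $\kappa'(z)=+\infty$.}
\end{gathered}
\end{equation}
Start from \eqref{eq:window} and apply \eqref{eq:up} by downward induction on $n$. This shows that $\kappa'(n,i)=+\infty$ whenever $n<m$, $\kappa(n,i)\geqslant x$ and $i+(m-1-n)<y+2\ell$. If $m-\ell\leqslant n<m$ and $i\leqslant\gamma_{n}$, then \eqref{eq:y} gives $i+(m-1-n)\leqslant\gamma_{m}+\ell-1<y+2\ell$. So (a) holds on these levels.

Now let $n<m-\ell$, and assume (a) on level $n+1$. A site on level $n+1$ with position at most $\gamma_{n+1}$ and value at least $x$ has value $x$ or $+\infty$, by Lemma~\ref{lem:basic}(a). In both cases $\kappa'=+\infty$ there. Hence \eqref{eq:up} proves the claim for $(n,i)$ whenever $i+1\leqslant\gamma_{n+1}$.

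The remaining case is $i=\gamma_{n}=\gamma_{n+1}$, in which the path moves to the left child. This child has $\kappa'=+\infty$, which is enough unless the gate at $(n,i)$ is $\min$. If the gate is $\min$, the definition of the path shows that the right child has a value $x'>x$. Suppose that $x'$ is finite. Following children with value $x'$, we find, for each $1\leqslant j\leqslant\ell$, a site with value $x'$ on level $n+j$. Its position is larger than $\gamma_{n+j}$ and at most $\gamma_{n}+j\leqslant\gamma_{n+j}+\ell$. One of the levels $n,\ldots,n+\ell-1$ is negative, so $\mR\leqslant n+\ell<\mL$. This contradicts $\omega\in\mathcal{E}$. Hence $x'=+\infty$, and so $\kappa'(n,i)=+\infty$.

(b) By (a), $\kappa'(0,0)=+\infty$, so $\Phi(\omega)\notin U_{T}$. On the other hand, $\omega\in U_{T}\subset U_{N}$. The event $U_{N}$ depends only on the gates on levels $n<N$, and these are unchanged because $m-1\geqslant N$.

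(c) The positions $y$ and $\gamma_{m}$ show that level $m$ is $x$-tight for $\Phi(\omega)$. Suppose that a level $n<m$ is $x$-tight for $\Phi(\omega)$, with positions $i<j$. By Lemma~\ref{lem:basic}(d), $\kappa(n,i)$ is finite and smaller than $x$, while $\kappa(n,j)$ is finite and at least $x$. Thus $i<\gamma_{n}$. As $n$ is not a left contact, we even have $i<\gamma_{n}-\ell$, and so $j<\gamma_{n}$. This forces $\kappa(n,j)=x$. Then (a) gives $\kappa'(n,j)=+\infty$, a contradiction. Finally, $y$ can be read off from $x$ and the values on level $m$, which are unchanged.
\end{proof}

\subsubsection{Two configurations with the same image}
Let $\omega_{1},\omega_{2}\in\mathcal{E}$ satisfy $\Phi(\omega_{1})=\Phi(\omega_{2})=\omega'$. We write $\kappa_{j},x_{j},m_{j},y_{j},B_{j}$ for the objects attached to $\omega_{j}$, and $\kappa'$ for the values of $\omega'$. Call the pair \emph{near} if $m_{1}=m_{2}$ and $|y_{1}-y_{2}|<2\ell$, and \emph{far} otherwise.

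For a far pair, $B_{1}$ and $B_{2}$ are disjoint, and $x_{1}\neq x_{2}$ by Lemma~\ref{lem:surgery}(c). We let $\omega''$ be the configuration that agrees with $\omega_{1}$ on $B_{1}$, with $\omega_{2}$ on $B_{2}$, and with $\omega'$ elsewhere, and we write $\kappa''$ for its values. Raising $B_{2}$ turns $\omega''$ into $\omega_{1}$, and raising $B_{1}$ turns it into $\omega_{2}$. Since the gates are independent,
\begin{equation}\label{eq:product}
\Prob(\omega_{1})\,\Prob(\omega_{2})=\Prob(\omega')\,\Prob(\omega'').
\end{equation}

\begin{lemma}\label{lem:pair}
The map $(\omega_{1},\omega_{2})\mapsto\omega''$ is injective on the set of all far pairs with $x_{1}<x_{2}$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:claim}
\kappa''\geqslant x_{2}\quad\text{on }B_{2}.
\end{equation}
If $m_{1}\leqslant m_{2}$, then $\omega''$ and $\omega_{2}$ agree on $B_{2}$ and on all levels $n\geqslant m_{2}$. Hence $\kappa''=\kappa_{2}\geqslant x_{2}$ on $B_{2}$.

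Suppose that $m_{2}<m_{1}$. On level $m_{2}$ we have $\kappa'=\kappa_{2}$. So $x'=\kappa'(m_{2},y_{2})$ is finite and smaller than $x_{2}$. By \eqref{eq:y}, some site at most $\ell$ positions to the right of $(m_{2},y_{2})$ has $\kappa'=x_{2}>x_{1}$. If $x'<x_{1}$, level $m_{2}$ would be $x_{1}$-tight for $\omega'$, contrary to Lemma~\ref{lem:surgery}(c) for $\omega_{1}$. Thus
\[
x_{1}\leqslant x'<x_{2}.
\]
By Lemma~\ref{lem:basic}(a), there is a path $(n,\rho_{n})$, $m_{2}\leqslant n\leqslant m_{1}-1$, which starts at $(m_{2},y_{2})$, moves from sites to their children, and has $\kappa'=x'$ throughout. Its last site is not in $B_{1}$, because $x'$ is finite. That site therefore has $\kappa_{1}=x'\geqslant x_{1}$, and \eqref{eq:window} for $\omega_{1}$ gives $\rho_{m_{1}-1}\geqslant y_{1}+2\ell$. In other words, $B_{1}$ lies strictly to the left of the path.

We claim that, for $m_{2}\leqslant n\leqslant m_{1}-1$ and $i\geqslant\rho_{n}$,
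\begin{equation}\label{eq:barrier}
\kappa_{1}(n,i)\geqslant x_{2}\iff\kappa'(n,i)\geqslant x_{2}.
\end{equation}
On level $m_{1}-1$ the two values are equal at these positions. We continue by downward induction. If $i=\rho_{n}$, both sides of \eqref{eq:barrier} are false, since $\kappa_{1}\leqslant\kappa'=x'$ there. If $i>\rho_{n}$, both children have position at least $\rho_{n+1}$, and $\omega_{1}$ and $\omega'$ have the same gate at $(n,i)$. So Lemma~\ref{lem:basic}(c) completes the induction.

On level $m_{2}$ we have $\kappa''=\kappa_{1}$ and $\kappa_{2}=\kappa'$. The children of the sites of $B_{2}$ have positions at least $y_{2}=\rho_{m_{2}}$, and $\omega''$ agrees with $\omega_{2}$ on $B_{2}$. Since $\kappa_{2}\geqslant x_{2}$ on $B_{2}$, \eqref{eq:barrier} and Lemma~\ref{lem:basic}(c) now give \eqref{eq:claim}.

Recall that $\omega_{1}$ is obtained from $\omega''$ by raising $B_{2}$. By \eqref{eq:claim} and Lemma~\ref{lem:basic}(d),
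\[
\min\{\kappa'',x_{2}\}=\min\{\kappa_{1},x_{2}\}\quad\text{at every site.}
\]
As $x_{1}<x_{2}$, the configurations $\omega''$ and $\omega_{1}$ have the same sites of value $x_{1}$, the same sites of finite value smaller than $x_{1}$, and the same sites of value at least $x_{1}$. They also have the same gates at the sites of value $x_{1}$, because these sites are outside $B_{2}$. Hence they have the same output $x_{1}$, the same path $\gamma$, and the same left contacts. It follows that $\Phi$ is defined at $\omega''$, that $B(\omega'')=B_{1}$, and that $\Phi(\omega'')=\omega_{2}$.

Thus $\omega''$ determines $B_{1}$, $\omega_{2}$ and $\omega'=\Phi(\omega_{2})$. It then determines $\omega_{1}$, which agrees with $\omega''$ on $B_{1}$ and with $\omega'$ elsewhere.
\end{proof}

\subsubsection{The second moment}
For $\omega'\in\Phi(\mathcal{E})$, let $Q(\omega')=\Prob\big(\mathcal{E}\cap\Phi^{-1}(\omega')\big)$. Then
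\begin{equation}\label{eq:second}
\sum_{\omega'\in\Phi(\mathcal{E})}\frac{Q(\omega')^{2}}{\Prob(\omega')}=\sum_{\substack{\omega_{1},\omega_{2}\in\mathcal{E}\\\Phi(\omega_{1})=\Phi(\omega_{2})}}\frac{\Prob(\omega_{1})\,\Prob(\omega_{2})}{\Prob(\Phi(\omega_{1}))}.
\end{equation}
By \eqref{eq:product} and Lemma~\ref{lem:pair}, the far pairs with $x_{1}<x_{2}$ contribute at most $1$ to the right side. By symmetry, so do the far pairs with $x_{1}>x_{2}$.

For the near pairs, fix $\omega_{1}$ and let $\omega'=\Phi(\omega_{1})$. Let $S$ be the set of sites on level $m_{1}-1$ that have position in $(y_{1}-2\ell,\,y_{1}+4\ell)$ and gate $+\infty$ in $\omega'$. Then $|S|\leqslant6\ell$. Every $\omega_{2}$ forming a near pair with $\omega_{1}$ has $B_{2}\subset S$, so it agrees with $\omega'$ outside $S$. Level $m_{1}-1$ is positive, so the configurations that agree with $\omega'$ outside $S$ have total probability at most $\varepsilon^{-6\ell}\,\Prob(\omega')$. Summing over $\omega_{1}$, we find that the near pairs contribute at most $\varepsilon^{-6\ell}$.

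The sum in \eqref{eq:second} is therefore at most $2+\varepsilon^{-6\ell}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:surgery}(b),
\[
\Prob(\mathcal{E})^{2}=\Big(\sum_{\omega'\in\Phi(\mathcal{E})}Q(\omega')\Big)^{2}\leqslant\Prob\big(\Phi(\mathcal{E})\big)\sum_{\omega'\in\Phi(\mathcal{E})}\frac{Q(\omega')^{2}}{\Prob(\omega')}\leqslant(u_{N}-u_{T})(2+\varepsilon^{-6\ell}).
\]
This is \eqref{eq:goal}, and it completes the proof of Proposition~\ref{prop:late} and of Theorem~\ref{thm:circuit}. \qed

\begin{remark}
The argument gives no useful rate of convergence, and we have not proved that $u_{T}$ decays exponentially. It also depends on the ordering in Lemma~\ref{lem:basic}(a). That ordering can fail if individual edges of the $k$-move game are made traps when $k\geqslant3$, so that variant is not covered.
\end{remark}

\end{document}
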